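\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}

\let\phi\varphi
\let\epsilon\varepsilon
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\E{{\bf E}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\cA{{\mathcal A}}
\def\At{\widetilde{\bf A}}
\def\Bt{\widetilde{\bf B}}
\def\Et{\widetilde{\bf E}}
\def\pit{\widetilde{\pi}}
\def\hot{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\val}{val}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
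\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[The radius of overconvergence of $(\varphi,\tau)$-modules]{Families of Galois representations and the radius of overconvergence of $(\varphi,\tau)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field. When $K$ is finite over $\Q_p$, Karnataki and Poyeton proved that the $(\phi,\tau)$-module of a family of representations of $\G_K$ is overconvergent, with no control on the radius. We give an explicit radius, over any Banach ring of coefficients, in terms of the action of the ramification groups. We prove that it is the exact radius for integral models, and that the resulting bound in terms of wild inertia is optimal for every finite extension of $\Q_p$. In particular, a $\Q_p$-representation of dimension $d$ is overconvergent at every $s>d/p$, and $d/p$ is the best bound independent of $K$.
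\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Let $e$ be its absolute ramification index, let $c=e/(p-1)$, and let $\G_K=\Gal(\overline K/K)$. Fontaine \cite{Fon90} classified the $p$-adic representations of $\G_K$ by étale $(\phi,\Gamma)$-modules, whose coefficients are Laurent series that need not converge anywhere. Cherbonnier and Colmez \cite{CC98} showed that in a suitable basis these series converge on an annulus. Their theorem was extended to families by Berger and Colmez \cite{BC08}, and to more general families by Bellovin \cite{Bel} and Porat \cite{Por22}.

If the cyclotomic extension is replaced by the Kummer extension $K_\infty=K(\pi^{1/p^\infty})$ of a uniformizer $\pi$, one obtains Caruso's $(\phi,\tau)$-modules \cite{Car13}. The coefficients are now Laurent series in a variable $u$ with $\phi(u)=u^p$. The overconvergent ring $\B_{\tau,K}^{\dagger,s}$ consists of the bounded functions on the annulus
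$$0<v_p(u)\leq \frac{1}{pcs},$$
so that a smaller $s$ means a larger annulus.

For a single representation, overconvergence is due to Gao and Liu \cite{GL20} when $k$ is finite, and to Gao and Poyeton \cite{GP21} in general. Du and Liu \cite{DL} gave a prismatic version. The proof of \cite{GL20} is effective, but it does not apply to families, and in dimension $d$ it gives an $s$ which is exponential in $d[k:\F_p]$ (see also \cite{Gao} for the cyclotomic analogue). For $K$ finite over $\Q_p$ and a family $V$ over a $\Q_p$-Banach algebra, Karnataki and Poyeton \cite[Theorem B]{KP} proved that $V$ is overconvergent at all $s\geq s_0$ for some $s_0$. They point out that their method says nothing about $s_0$.

The purpose of this paper is to find the radius. We allow as coefficients any commutative $\Z_p$-algebra $S$ which is complete for a submultiplicative valuation with $\val\geq v_p$ on $\Z_p$. This includes all $\Q_p$-Banach algebras, their unit balls, and deformation rings. A family of representations is a finite projective $S$-module $V$ with a continuous linear action of $\G_K$. Such a $V$ carries $\G_K$-invariant valuations, and each of them induces an operator valuation on $\End_S(V)$. Let $\G_K^\nu$ be the ramification groups in the upper numbering and let $\G_K^{0+}$ be the wild inertia group. We put
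$$\sigma(V,\val)=\sup_{0<\nu\leq pc}\ \sup_{g\in\G_K^\nu}\ \frac{\nu}{p^2c\cdot\val(g-1)},\qquad \sigma(V)=\inf_{\val}\sigma(V,\val),$$
where the infimum is over the invariant valuations. A coarser invariant is the rate at which wild inertia contracts $V$:
$$\alpha(V)=\lim_{n\to\infty}\frac1n\inf_{g_1,\ldots,g_n\in\G_K^{0+}}\val\big((g_1-1)\cdots(g_n-1)\big).$$

In the next statement, $D_{\tau,K}^{\dagger,s}(V)$ is the set of elements of the $(\phi,\tau)$-module of $V$ which converge at radius $s$. The symbol $S\boxtimes-$ is a completed tensor product, defined in \S\ref{sub:families}. It maps to the one used in \cite{BC08} and \cite{KP}, so that the statement in their setting follows by extension of scalars.

\begin{theointro}\label{thmA}
Let $V$ be a family of representations of $\G_K$ over $S$. Then $\alpha(V)>0$ and $\sigma(V)\leq 1/(p\,\alpha(V))$. For every
$$s>\max\Big(\frac{p-1}{p^2},\ \sigma(V)\Big),$$
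$D_{\tau,K}^{\dagger,s}(V)$ is a family of $(\phi,\tau)$-modules, and:
\begin{enumerate}
\item it is a finite projective $S\boxtimes\A_{\tau,K}^{\dagger,s}$-module, of the same rank as $V$;
\item the map $(S\boxtimes\At^{\dagger,s})\otimes_{S\boxtimes\A_{\tau,K}^{\dagger,s}}D_{\tau,K}^{\dagger,s}(V)\to(S\boxtimes\At^{\dagger,s})\otimes_SV$ is an isomorphism;
\item its formation commutes with every bounded change of coefficients $S\to S'$.
\end{enumerate}
\end{theointro}

The proof produces a good basis. Say that $(V,\val)$ is \emph{integrally overconvergent at $s$} if, after a tame extension of $K$, the period matrix can be chosen congruent to $1$, and such that every $\Mat(g)-1$ is smaller than $[\epsilon^{1/p}]-1$ at radius $s$ (see definition \ref{def:integral}). For this notion the radius is exact.

\begin{theointro}\label{thmB}
Let $\val$ be an invariant valuation on $V$ and let $s>(p-1)/p^2$. Then $(V,\val)$ is integrally overconvergent at $s$ if and only if $s>\sigma(V,\val)$.
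\end{theointro}

Theorem \ref{thmA} has the following uniform consequence.

\begin{theointro}\label{thmC}
Let $S$ be $\Q_p$, or a complete noetherian local ring with finite residue field of characteristic $p$, endowed with its $\mathfrak m_S$-adic valuation. If $V$ has rank $d$, then the conclusions of theorem \ref{thmA} hold for every $s>d/p$.
\end{theointro}

In the normalization of \cite{GL20}, this says that every $\Z_p$-representation of rank $d$ is overconvergent for all $r<(p-1)/(ed)$. The bound is linear in $d$ and does not involve $k$.

These bounds cannot be improved. For a $\Q_p$-representation $V$, let $s(V)$ be the infimum of the $s$ for which (1) and (2) hold.

\begin{theointro}\label{thmD}
\begin{enumerate}
\item Let $K$ be a finite extension of $\Q_p$, with any uniformizer, and let $\alpha>0$ be rational. Then
$$\sup_{\alpha(V)=\alpha}s(V)=\max\Big(\frac{p-1}{p^2},\ \frac1{p\alpha}\Big).$$
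\item The supremum of $s(V)$, over all finite extensions $K/\Q_p$ and all $\Q_p$-representations $V$ of $\G_K$ of dimension $d$, is $d/p$.
\end{enumerate}
\end{theointro}

We do not compute $s(V)$ for each individual $V$; see remark \ref{rem:individual}.

The proof uses neither overconvergent $(\phi,\Gamma)$-modules nor slope filtrations. Its first half is a Tate-Sen descent for the Kummer extension with the optimal constant. We trivialize a small cocycle in a ring of functions on $\G_K/\G_{K_\infty}=\Z_p$ whose Mahler coefficients decay at a prescribed rate. Decompletion through analytic vectors is an idea of Berger and Colmez \cite{BC16}, and Mahler expansions were used for this purpose in characteristic $p$ and in mixed characteristic by Berger and Rozensztajn \cite{BR} and by Porat \cite{Por24}. The estimate that gives the optimal constant is a twisted form of Le Borgne's computation \cite{LB10} for the Ax-Sen-Tate theorem. The iteration is of the kind used for small generalized representations, as in \cite{Tsu18}.

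The second half shows that a representation becomes a small cocycle exactly when it satisfies the ramification bound. Bounding ramification by moving a uniformizer in a disc goes back to Fontaine \cite{Fon85} and to Abbes and Saito \cite{AS02}. The role of the number $pe/(p-1)$ was suggested by Abrashkin's work \cite{Abr17} on Galois groups of nilpotency class less than $p$.

\subsection*{Organization of the paper}
Section 1 introduces the Kummer extension and the rings of periods. Section 2 describes the cocycles of $\G_K$ with values in a thin slice of $\Et$. In section 3 we deduce the descent theorem, and in section 4 we translate its hypothesis in terms of ramification. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in section 5. Section 6 contains the computations in rank $1$ which give theorem \ref{thmD}.

\section{Kummer extensions and rings of periods}

\subsection{Kummer extensions and ramification}
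Let $\C$ be the completion of $\overline K$, let $\Et$ be its tilt, and let $x\mapsto x^\sharp$ be the usual multiplicative surjection $\Et\to\C$. We normalize the valuation $v$ by $v(\pi)=1$ and $v(x)=v(x^\sharp)$. For a valued group $M$ we use the notations $M^{>b}$ and $M^{\geq b}$. Let $\pit,\epsilon\in\Et$ be given by compatible $p$-power roots of $\pi$ and of $1$, so that $v(\epsilon-1)=pc$.

We write $G=\G_K$ and $H=\Gal(\overline K/K_\infty)$, and we let $L$ be the Galois closure of $K_\infty/K$. Let $\chi$ be the cyclotomic character and define $\kappa:G\to\Z_p$ by $g(\pit)=\epsilon^{\kappa(g)}\pit$. The formula $g\cdot x=\kappa(g)+\chi(g)x$ defines a transitive action of $G$ on $\Z_p$, and the stabilizer of $0$ is $H$.

Let $\E_{\tau,K}=k(\!(\pit)\!)$, with separable closure $\E_\tau\subset\Et$. The theory of the field of norms identifies $H$ with $\Gal(\E_\tau/\E_{\tau,K})$, and we let $H^\nu$ be the corresponding upper ramification filtration. The first ramification break of $K_\infty/K$ is $pc$. By \cite[\S3.3]{Win83} we therefore have
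\begin{equation}\label{eq:ram}
G=H\cdot G^{pc},\qquad H^\nu=H\cap G^\nu,\qquad G^\nu=H^\nu\cdot G^{pc}\qquad(0<\nu\leq pc).
\end{equation}
If $\mu_p\subset K$, then $c$ is an integer, and we have the following classical facts. The Kummer character $G\to\F_p$ of a unit is trivial on $G^{pc}$. If $0<j<pc$ and $p\nmid j$, then the Kummer character of $1+\pi^j$ has ramification break $pc-j$.

A \emph{standard tame extension} is an extension $K'=K\cdot W(k')[\pi']$ containing $\mu_p$, where $\pi'^n=\pi$ with $p\nmid n$, and where $k'/k$ is finite Galois and contains $\mu_n$. Every finite tame extension of $K$ is contained in one of these. We choose $\pit'$ with $\pit'^n=\pit$. Then $K'_\infty=K'K_\infty$, the group $H'=\Gal(\overline K/K'_\infty)$ satisfies $H/H'=\Gal(K'/K)$, and $\G_{K'}^{n\nu}=\G_K^\nu$ for $\nu>0$. When we replace $K$ by $K'$, the quantities $v$, $e$, $c$, $\nu$, as well as $w$ and $\beta$ below, are all multiplied by $n$.

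\subsection{Rings of periods with compact coefficients}
We fix a real number $\beta>0$. In section 5 it will be $pcs$.

\begin{defi}
A \emph{weighted module} is a compact $\Z_p$-module $N$ whose topology is given by a valuation $w$ such that $w(ax)\geq\beta v_p(a)+w(x)$ for $a\in\Z_p$. A \emph{weighted ring} is a weighted module $\Lambda$ which is a $\Z_p$-algebra, not necessarily commutative, with $w\geq0$, $w(1)=0$ and $w(xy)\geq w(x)+w(y)$. We always write $J=\Lambda^{>0}$, and we give $\Z_p$ the weight $\beta v_p$.
\end{defi}

The modules $N/N^{\geq b}$ are finite, and we call them the \emph{finite quotients} of $N$. In particular $w$ takes finitely many values below any bound. For a $\Z_p$-algebra $A$ we put $A\hot N=\varprojlim_bA\otimes_{\Z_p}N/N^{\geq b}$. Choose $m_1,m_2,\ldots\in N$ lifting bases of the $\F_p$-vector spaces $N^{\geq b}/N^{>b}$, ordered so that $w_i=w(m_i)$ is nondecreasing.

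Let $B$ be a perfect $\F_p$-algebra with a multiplicative valuation $v$. By dévissage, every $x\in W(B)\hot N$ is uniquely of the form $\sum_i[x_i]m_i$. We call the $x_i$ the \emph{coordinates} of $x$, and we put
$$v(x)=\inf_i\big(v(x_i)+w_i\big)\in\R\cup\{\pm\infty\}.$$

\begin{lemm}\label{lem:coord}
If $x=\sum_j[y_j]n_j$ with $n_j\to0$ in $N$, then $v(x_i)\geq\min\{v(y_j):w(n_j)\leq w_i\}$. In particular $v(x)\geq\inf_j(v(y_j)+w(n_j))$.
\end{lemm}
\begin{proof}
Each $n\in N$ is a sum $\sum[a_i]m_i$, with $a_i\in\F_p$, over the $i$ such that $w_i\geq w(n)$. We may thus assume that each $n_j$ is one of the $m_i$. A finite sum $\sum[y_j]$ is equal to $\sum_{l\geq0}p^l[z_l]$ with $v(z_l)\geq\min v(y_j)$. We apply this to the terms in $m_1$, and we expand $p^lm_1$, for $l\geq1$, in terms of the $m_i$ of larger weight. We then do the same with $m_2$, and so on.
\end{proof}

It follows that $v$ does not depend on the $m_i$, extends $w$, is ultrametric, and is submultiplicative whenever $w$ is. It is unchanged if $N$ is enlarged, and $v(x)$ is the infimum of the valuations of the images of $x$ over the finite quotients. Frobenius acts on the coordinates, so that
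\begin{equation}\label{eq:phi}
v(\phi^{-1}(x))\geq\min(v(x),w_1).
\end{equation}

\begin{lemm}\label{lem:teich}
Let $x,y\in B$ with $v(y)\geq a$ and $v(x-y)\geq a+t$, where $t\geq0$. Then
$$[x]-[y]-[x-y]=\sum_{j\geq1}p^j[z_j],\qquad v(z_j)\geq a+t/p^j.$$
If $\beta\geq(1-1/p)t+\delta$ with $\delta\geq0$, then this element has valuation at least $a+t+\delta$.
\end{lemm}
\begin{proof}
The element $z_j^{p^j}$ is a homogeneous polynomial of degree $p^j$ in $y$ and $x-y$ which vanishes when $x=y$. For the second assertion, use $1-p^{-j}\leq j(1-1/p)$.
\end{proof}

Note that $(1-1/p)c=e/p$. This is the origin of the hypothesis $\beta>e/p$ below.

Let $\At=W(\Et)$ and $\At^+=W(\Et^{\geq0})$. We define
$$R(N)=\Big\{\sum[x_i]m_i\in\At\hot N:\ v(x_i)+w_i\to+\infty\Big\},$$
with no condition if $N$ is finite. By lemma \ref{lem:coord}, this is an $R(\Z_p)$-module, it is functorial for bounded maps, and $R(\Lambda)$ is a ring. It is complete for $v$, because $\At\otimes N$ is complete when $N$ is finite. The action of $G$ is isometric, and it is continuous by lemma \ref{lem:teich}. For $0<\delta\leq\beta$, the same lemma with $t=0$ shows that the coordinates give an isomorphism of $G$-modules
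\begin{equation}\label{eq:slice}
R(N)^{>b}/R(N)^{>b+\delta}\simeq\bigoplus_i\Et^{>b-w_i}/\Et^{>b-w_i+\delta}.
\end{equation}

\subsection{Imperfect rings and a period of the cyclotomic character}
Let $u=[\pit]$. Let $\A_{\tau,K}$ be the $p$-adic completion of $W(k)(\!(u)\!)$, and let $\A_\tau\subset\At$ be the completion of its maximal unramified extension. We have $(\A_\tau\hot N)^H=\A_{\tau,K}\hot N$, and $\A_\tau$ is unchanged by a standard tame extension.

The field $\Et^H$ is the completed perfection of $\E_{\tau,K}$. Hence every $x\in(\At\hot N)^H$ has a unique expansion
\begin{equation}\label{eq:expansion}
x=\sum_{a\in\Z[1/p]}x_au^a,\quad x_a\in W(k)\hot N,\qquad\text{and}\qquad v(x)=\inf_a\big(v(x_a)+a\big).
\end{equation}
Here, over each finite quotient, only finitely many exponents occur below any bound. To check the formula for $v(x)$, write $x_a=\sum_i[x_{a,i}]m_i$ over a finite quotient and call $b$ the right hand side. Then $x$ and $\sum_i[\sum_ax_{a,i}\pit^a]m_i$ differ by an element of valuation at least $b+\beta$.

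The element $x$ lies in $\A_{\tau,K}\hot N$ if and only if all its exponents are integers. In that case it lies in $R(N)$ if and only if $v(x_a)+a\to+\infty$ as $a\to-\infty$. Indeed, $R(N)$ is complete, and an $H$-invariant element with finitely many nonzero coordinates has its exponents bounded below.

\begin{lemm}\label{lem:fontaine}
Let $P\in(\A_{\tau,K}\hot\Lambda)^\times$ and $X\in\At\hot\Lambda$. If $\phi(X)=XP$, then $X\in\A_\tau\hot\Lambda$.
\end{lemm}
\begin{proof}
We may assume that $\Lambda$ is finite. Then $M=\A_{\tau,K}\otimes\Lambda$ is an étale $\phi$-module for $x\mapsto\phi(x)P^{-1}$. By \cite[A.1.2.6]{Fon90} we have $\A_\tau\otimes M=\A_\tau\otimes_{\Z_p}(\A_\tau\otimes M)^{\phi=1}$. Hence $\At\otimes M$ and $\A_\tau\otimes M$ have the same $\phi$-invariants.
\end{proof}

Let $E$ be the minimal polynomial of $\pi$ over $W(k)$, let $\mu=[\epsilon]-1$ and let $\mu_1=\phi^{-1}(\mu)$. Both $E(u)$ and $\mu/\mu_1$ generate the kernel of $\theta:\At^+\to\O_\C$. Hence
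$$\eta=\mu/E(u)$$
is the product of $\mu_1$ by a unit of $\At^+$. Let $\bar\eta\in\Et$ be its reduction. Since $g(\mu)/\mu\in\chi(g)+\mu\At^+$ and $g(E(u))-E(u)\in u\mu\At^+$, we have
\begin{equation}\label{eq:eta}
g(\eta)/\eta\in\chi(g)\cdot(1+\mu\At^++u\eta\At^+).
\end{equation}

\begin{lemm}\label{lem:eta}
Assume that $\beta>e/p$, and let $0<2\delta\leq\min(1,\beta-e/p)$. Then $\eta$ is a unit of $R(\Z_p)$ with $v(\eta)=-v(\eta^{-1})=c$. The elements $\eta-[\bar\eta]$, $\mu$ and $g(\eta)/(\chi(g)\eta)-1$ have valuation at least $c+2\delta$.
\end{lemm}
\begin{proof}
Lemma \ref{lem:teich} with $a=0$ and $t=c$ gives $v(\mu_1-[\epsilon^{1/p}-1])\geq c+2\delta$. The assertions on $\eta$ and on $\eta-[\bar\eta]$ follow. We have $\mu\in\mu_1^p+p\mu_1\At^+$, so that $v(\mu)\geq c+\min(e,\beta)$. The last assertion follows from \eqref{eq:eta} and $v(u\eta)=c+1$.
\end{proof}

\section{Approximate cocycles}

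In this section we assume that $\mu_p\subset K$. We use two results of Tate. The first one is that $H^1(G,\C(1))=0$ \cite[\S3.3]{Tat67}. The second one is that if $M/K$ is deeply ramified, then $H^i(\G_M,\O_\C)$ is killed by the maximal ideal of $\O_M$ for $i\geq1$ (\cite[\S3.2]{Tat67}, \cite{CG96}). This applies to $K_\infty$ and to the cyclotomic $\Z_p$-extension of $K$. A continuous cochain has compact image and $v(M^\times)$ is dense, so that for these fields
\begin{equation}\label{eq:purity}
H^i(\G_M,\C^{>b})=0\qquad(i\geq1,\ b\in\R).
\end{equation}

Consider the line $(\ker\theta/(\ker\theta)^2)[1/p]$. The basis $\mu$ identifies it with $\C(1)$. The basis $E(u)$ identifies it with the space $\C'$ which is $\C$ endowed with the action
$$g*z=(1+\kappa(g)\omega)\,g(z),\qquad\omega=\pi E'(\pi)\theta(\eta).$$
The valuation $v(\omega)$ is an integer, and $v(\omega)\geq c+1$.

\begin{lemm}\label{lem:lift}
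Let $\delta>0$. Every continuous cocycle $f:G\to\C'^{>b}/\C'^{>b+\delta}$ lifts to a continuous cocycle $G\to\C'^{>b}$.
\end{lemm}
\begin{proof}
Let $M$ be the cyclotomic $\Z_p$-extension of $K$, and let $\gamma$ be a topological generator of $\Gamma=\Gal(M/K)$. The character $\chi$ has finite order on $\G_M$. Hence $\C'\simeq\C$ as a $\G_M$-module, up to a shift of the valuation, and \eqref{eq:purity} holds for $\C'$. Therefore $f$ is a coboundary on $\G_M$. Since coboundaries lift, we may assume that $f$ is inflated from $\Gamma$. By \eqref{eq:purity} again, $f(\gamma)$ lifts to an element $m$ of the $\Z_p[\![\Gamma]\!]$-module $(\C'^{>b})^{\G_M}$. The cocycle $\gamma^a\mapsto\frac{\gamma^a-1}{\gamma-1}m$ lifts $f$.
\end{proof}

For $n\geq0$ we put $\kappa_n=\kappa+n(\chi-1)/2$. Modulo $p$, this is the Kummer character of $\pi$, except if $p=2$ and $n$ is odd, in which case it is that of $-\pi$.

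\begin{prop}\label{prop:key}
The following holds for every small enough $\delta>0$. Let $b\in\R$, let $n\geq0$ and let $f:G\to\Et^{>b}/\Et^{>b+\delta}$ be a continuous cocycle. Then there exist $y\in\Et$ and $z\in k\cdot\pit^{\Z}$, both of valuation $>b-c$, such that
$$f(g)\equiv g(y)-y+\kappa_n(g)z\bar\eta\mod\Et^{>b+\delta}\qquad(g\in G).$$
\end{prop}
\begin{proof}
The elements $\omega$ and $\bar\eta^\sharp$ have integral valuations, and by \eqref{eq:eta} their classes modulo $1+\C^{>0}$ are fixed by $G$. They therefore lie in $K^\times(1+\C^{>0})$. We take $\delta\leq1/2$ so small that they lie in $K^\times(1+\C^{\geq\delta})$, and that the same is true of the element $\omega$ attached to $-\pi$.

The map $\sharp$ identifies $\Et^{>b}/\Et^{>b+\delta}$ with $\C^{>b}/\C^{>b+\delta}=\C'^{>b}/\C'^{>b+\delta}$. We first show that
\begin{equation}\label{eq:inC}
f(g)\equiv g(y_0)-y_0+\kappa_n(g)z_0\mod\C^{>b+\delta},\qquad y_0\in\C^{>b-c},\quad z_0\in K^{>b}.
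\end{equation}
Replacing $\pi$ by $-\pi$ if needed, it is enough to do so for $n=0$.

Lift $f$ to $\tilde f$ by lemma \ref{lem:lift}. Since $H^1(G,\C')=0$, we have $\tilde f(g)=g*x-x$ for some $x\in\C$. By \eqref{eq:purity} for $K_\infty$, we can write $x=x'+x''$ with $v(x')>b$ and $x''\in\C^H=\widehat{K}_\infty$. Write $x''=\sum x_a\pi^a$, where $a\in\Z[1/p]\cap[0,1)$, $x_a\in K$ and $x_a\to0$. Choose $g$ such that $\kappa(g)=1$ and put $\zeta_a=(\epsilon^a)^\sharp$. Then
$$g*x''-x''=\omega x_0+\sum_{a\neq0}x_a\pi^a\big((1+\omega)\zeta_a-1\big)$$
has valuation $>b$. If $a$ has denominator $p^j$ with $j\geq1$, then $v((1+\omega)\zeta_a-1)=c/p^{j-1}$. The valuation of the term of index $a$ is then congruent modulo $\Z$ to $a+c/p^{j-1}$, which has denominator exactly $p^j$. As $v(\omega)\in\Z$, the nonzero terms have pairwise distinct valuations, and so each of them has valuation $>b$. Thus $v(\omega x_0)>b$, and $y_0=x-x_0$ satisfies $v(y_0)>b-c$. Finally
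$$\tilde f(g)=g(y_0)-y_0+\kappa(g)\omega x_0+\kappa(g)\omega g(y_0).$$
The last term has valuation $>b+1$, and $\omega x_0\in K+\C^{>b+\delta}$. This proves \eqref{eq:inC}.

By the choice of $\delta$, we have $z_0\equiv(z\bar\eta)^\sharp$ modulo $\C^{>b+\delta}$ for some $z\in k\cdot\pit^\Z$ with $v(z)>b-c$. Choose $y$ such that $y^\sharp=y_0$. Given $g\in G$, choose $a>b-c$ such that $v(y_0)\geq a$ and $v(g(y_0)-y_0)\geq a+c$. The identity of lemma \ref{lem:teich} gives, by homogeneity and by applying $\theta$, the same estimates for $\sharp$, with $\beta=e$. For $t=0$, it shows that $v(g(y)-y)\geq a+c$, since $e\geq c$. For $t=c$, it then shows that $g(y_0)-y_0-(g(y)-y)^\sharp$ has valuation at least $a+c+e-e/p>b+\delta$. This finishes the proof.
\end{proof}

\section{Analytic vectors and Tate-Sen descent}

In this section we assume that $\mu_p\subset K$ and that $\beta>e/p$. We let $\delta>0$ be small enough for lemma \ref{lem:eta} and proposition \ref{prop:key} to hold.

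\subsection{A ring of analytic functions}
For a weighted module $N$, let $\cA(N)$ be the set of functions $\Z_p\to R(N)$ of the form
$$F(x)=\sum_{n\geq0}r_n\binom xn,\qquad r_n\in R(N),\quad v(r_n)-n(c+\delta)\to+\infty.$$
It is complete for $v_\delta(F)=\min_n(v(r_n)-n(c+\delta))$. Since $\binom xm\binom xn$ is an integral combination of the $\binom xl$ with $l\leq m+n$, the set $\cA(\Lambda)$ is a ring and $v_\delta$ is submultiplicative. The group $G$ acts by $(gF)(x)=g(F(g^{-1}\cdot x))$. Comparing the two leading coefficients of polynomials which map $\Z_p$ to $\Z_p$, we get
\begin{equation}\label{eq:binom}
\chi(g)^{n+1}\binom{g^{-1}\cdot x}{n+1}\in\binom x{n+1}-\kappa_n(g)\binom xn+\sum_{l<n}\Z_p\binom xl,
\end{equation}
with coefficients depending continuously on $g$. Hence the action is isometric and continuous.

\begin{lemm}\label{lem:linear}
Let $f:G\to\cA(N)^{>b}/\cA(N)^{>b+\delta}$ be a continuous cocycle. There exists $Y\in\cA(N)^{>b-c-\delta}$ such that $g(Y)-Y\equiv f(g)$ modulo $\cA(N)^{>b+\delta}$ for all $g\in G$.
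\end{lemm}
\begin{proof}
Let $\Xi_n=\eta^n\binom xn$. These functions form an orthogonal basis, with $v_\delta(\Xi_n)=-n\delta$. By \eqref{eq:binom} and lemma \ref{lem:eta},
\begin{equation}\label{eq:Xi}
v_\delta\big(g(\Xi_{n+1})-\Xi_{n+1}+\kappa_n(g)\eta\,\Xi_n\big)\geq v_\delta(\Xi_{n+1})+c+2\delta.
\end{equation}
In particular, for all $n\geq0$,
\begin{equation}\label{eq:Xi2}
v_\delta(g(\Xi_n)-\Xi_n)\geq v_\delta(\Xi_n)+c+\delta.
\end{equation}
By \eqref{eq:slice} and \eqref{eq:Xi2}, the $G$-module $\cA(N)^{>b}/\cA(N)^{>b+\delta}$ is the direct sum, over the pairs $(i,n)$, of the modules $(\Et^{>b'}/\Et^{>b'+\delta})\cdot m_i\Xi_n$, where $b'=b-w_i+n\delta$. Since $f$ has finite image, we may assume that it has a single component.

Let $y$ and $z$ be given by proposition \ref{prop:key}, applied to this component with $b'$ and $n$. We put
$$Y_1=[y]m_i\Xi_n,\qquad Y_2=-[z]m_i\Xi_{n+1}.$$
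Then $v_\delta(Y_1)>b-c$ and $v_\delta(Y_2)>b-c-\delta$. We compute modulo $\cA(N)^{>b+\delta}$. By \eqref{eq:Xi2} we have $g(Y_1)-Y_1\equiv([g(y)]-[y])m_i\Xi_n$. Since $v(y)>b'-c$ and $v(g(y)-y)>b'$, lemma \ref{lem:teich} with $t=c$ gives
$$g(Y_1)-Y_1\equiv[g(y)-y]m_i\Xi_n.$$
Since $z$ is a monomial, $g([z])\in[z](1+\mu\At^+)$. Lemma \ref{lem:eta} and \eqref{eq:Xi} then give
$$g(Y_2)-Y_2\equiv\kappa_n(g)[z]\eta\,m_i\Xi_n\equiv[\kappa_n(g)z\bar\eta]m_i\Xi_n.$$
We can therefore take $Y=Y_1+Y_2$.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $\Lambda$ be a weighted ring, and let $g\mapsto U_g$ be a continuous cocycle of $G$ with values in $1+\cA(J)^{>c+2\delta}$. There exists $F\in1+\cA(J)^{>0}$ such that $U_g\,g(F)=F$ for all $g\in G$.
\end{prop}
\begin{proof}
Assume that $U$ has values in $1+\cA(J)^{>b}$, with $b\geq c+2\delta$. Then $U-1$ is an additive cocycle modulo $\cA(J)^{>b+\delta}$. Let $Y$ be given by lemma \ref{lem:linear}. We have $v_\delta(Y)>b-c-\delta\geq\delta$, so that $1-Y$ is invertible, and
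$$U_g\,g(1-Y)-(1-Y)=\big(U_g-1-(g(Y)-Y)\big)-(U_g-1)g(Y)$$
has valuation $>b+\delta$. Hence the cocycle $(1-Y)^{-1}U_g\,g(1-Y)$ has values in $1+\cA(J)^{>b+\delta}$. We iterate, and get elements $Y_j$ with $v_\delta(Y_j)>(j+1)\delta$. The product $F=(1-Y_0)(1-Y_1)\cdots$ converges and has the required property.
\end{proof}

\subsection{Descent to the imperfect ring}
The next lemma is a variant with torsion coefficients of the computations of analytic vectors in \cite{GP21} and \cite{BR}.

\begin{lemm}\label{lem:analytic}
Let $N$ be finite and let $y\in(\At\otimes N)^H$. Let $r_n$ be the Mahler coefficients of the function $\kappa(g)\mapsto g(y)$ on $\Z_p$. If $v(r_n)-n(c+\delta)$ is bounded below, then $y\in\A_{\tau,K}\otimes N$.
\end{lemm}
\begin{proof}
Write $y=\sum y_au^a$ as in \eqref{eq:expansion}, so that $r_n=\sum y_au^a([\epsilon^a]-1)^n$. Since $v(\mu)\geq c+\delta$, the part of $y$ with integral exponents satisfies the hypothesis. We may therefore assume that this part is zero, and we have to show that $y=0$.

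If not, the first nonzero coordinate of $y$ is a nonzero series $\bar y=\sum_{a\notin\Z}\bar y_a\pit^a$ with $\bar y_a\in k$. The corresponding coordinate of $r_n$ is $\sum\bar y_a\pit^a(\epsilon^a-1)^n$. If $a$ has denominator $p^j$ and $\bar y_a\neq0$, then the term of index $a$ has valuation $a+nc/p^{j-1}$, whose denominator is again $p^j$. These valuations are therefore pairwise distinct, and the sum has valuation at most $v(\bar y)+nc$. This contradicts the hypothesis for $n\gg0$.
\end{proof}

\begin{defi}\label{def:period}
Let $\Lambda$ be a weighted ring and let $\rho:G\to1+J$ be a continuous homomorphism. An \emph{approximate period} of $\rho$ is an element $X\in1+R(J)^{>0}$ such that
$$v(\rho(g)g(X)-X)>c\qquad\text{for all }g\in G.$$
It is a \emph{period} if moreover $X\in\A_\tau\hot\Lambda$ and $\rho(h)h(X)=X$ for all $h\in H$.
\end{defi}

The notion of approximate period does not depend on $\pi$. It is preserved by passing to a finite quotient of $\Lambda$ or to a standard tame extension of $K$.

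\begin{theo}\label{thm:descent}
If $\rho$ has an approximate period, then it has a period.
\end{theo}
\begin{proof}
Let $X_0$ be an approximate period and let $U_g=X_0^{-1}\rho(g)g(X_0)$. Since $G$ is compact, we can choose $\delta$ such that $v(U_g-1)>c+2\delta$ for all $g$. We apply proposition \ref{prop:trivial} and multiply the result on the left by $X_0$. This gives $F\in1+\cA(J)^{>0}$ such that
$$F(g\cdot x)=\rho(g)g(F(x)).$$
Let $X=F(0)\in1+R(J)^{>0}$. Then $\rho(g)g(X)-X=F(\kappa(g))-F(0)$ has valuation $>c$, and it vanishes for $g\in H$.

Let $P=X^{-1}\phi(X)$. It is fixed by $H$, and the function $\kappa(g)\mapsto g(P)$ is $F^{-1}\phi(F)$. Over a finite quotient of $\Lambda$ we have $v(\phi(r))\geq pv(r)-O(1)$. Over such a quotient, the $n$-th Mahler coefficients of $F^{-1}$ and of $\phi(F)$, and hence of their product, have valuation at least $n(c+\delta)-O(1)$. Lemma \ref{lem:analytic} shows that $P\in1+\A_{\tau,K}\hot J$, and lemma \ref{lem:fontaine} shows that $X\in\A_\tau\hot\Lambda$.
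\end{proof}

\section{Periods and ramification}

In this section $\beta>e/p$ and $\Lambda$ is a weighted ring. Our goal is the following criterion.

\begin{theo}\label{thm:criterion}
Assume that $\mu_p\subset K$, and let $\rho:G\to1+J$ be a continuous homomorphism. The following are equivalent:
\begin{enumerate}[(a)]
\item $w(\rho(g)-1)>\nu/p$ for all $0<\nu\leq pc$ and all $g\in G^\nu$;
\item $\rho$ has an approximate period;
\item $\rho$ has a period.
\end{enumerate}
\end{theo}

We first study representations of $H$, and we prove the theorem at the end of the section.

\subsection{Small solutions of Frobenius equations}
We call \emph{small solution} an element $X\in1+\A_\tau\hot J$ such that $v(X-1)>0$ and $X^{-1}\phi(X)\in\A_{\tau,K}\hot\Lambda$. We then put $Q=\phi^{-1}(X)^{-1}X$. This is a series in $u^{1/p}$, and $v(Q-1)>0$ by \eqref{eq:phi}.

For $h\in H$, the element $\rho_X(h)=X\,h(X)^{-1}$ is fixed by $\phi$. This defines a continuous homomorphism $\rho_X:H\to1+J$. Conversely, if $X\in1+\A_\tau\hot J$ satisfies $v(X-1)>0$ and $\rho(h)h(X)=X$ for all $h\in H$, then $X$ is a small solution and $\rho_X=\rho|_H$.

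\begin{lemm}\label{lem:solve}
Every small solution $\bar X$ over a nonzero finite quotient of $\Lambda$ lifts to a small solution over $\Lambda$ which belongs to $R(\Lambda)$.
\end{lemm}
\begin{proof}
The series attached to $\bar X$ has the form $1+\sum_{a\in p^{-1}\Z}\sum_{i\leq i_0}[q_{a,i}]m_iu^a$, where $q_{a,i}\in k$ and the $m_i$ are chosen for $J$. The same formula defines $Q$ over $\Lambda$. Let $m>0$ be at most equal to $v(\bar X-1)$, to $v(Q-1)$ and to the weights of $J$. We lift $\bar X$ to a solution of $X=\phi^{-1}(X)Q$ with $v(X-1)\geq m$, one weight at a time.

For this we may assume that $\Lambda$ is finite, that $b$ is its largest weight, and that $\bar X$ is defined modulo $I=\Lambda^{\geq b}$. Then $IJ=JI=pI=0$. Let $X'$ be the lift of $\bar X$ whose new coordinates are zero. By \eqref{eq:phi}, the element $X'-\phi^{-1}(X')Q$ of $\Et\otimes I$ has valuation at least $m$, so that its coordinates $z_i$ satisfy $v(z_i)\geq m-b$. Choose $y_i\in\Et$ with $y_i^{1/p}-y_i=z_i$. Then $v(y_i)\geq\min(0,v(z_i))\geq m-b$, and $X=X'+\sum[y_i]m_i$ is the required lift.

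In the limit we get $X$, which is a small solution by lemma \ref{lem:fontaine}. Only finitely many weights occur in $\bar X$ and $Q$. Hence the same estimate holds, with another $m>0$, for the weight $(1-t)w$ if $t>0$ is small. The coordinates of $X-1$ then satisfy $v(x_i)+w_i\geq tw_i$, so that $X\in R(\Lambda)$.
\end{proof}

\begin{lemm}\label{lem:rigid}
Let $X$ be a small solution, and let $\widetilde M\subset\Et$ be a closed perfect subfield containing $\E_{\tau,K}$ and the coordinates of $X$. Let $B$ be a perfect $\Et$-algebra, complete for a multiplicative valuation extending $v$. Let $\iota:\widetilde M\to B$ be an isometric morphism of $k$-algebras such that $v(\iota(\pit)/\pit-1)\geq\nu$, where $0<\nu\leq pc$. Then there exists $\lambda\in1+J$ such that
$$v(\iota(X)X^{-1}-\lambda)>\nu/p\qquad\text{in }W(B)\hot\Lambda.$$
\end{lemm}
\begin{proof}
For $a\in p^{-1}\Z$, lemma \ref{lem:teich} with $t=\nu/p\leq c$ gives $v(\iota(u^a)/u^a-1)\geq\nu/p$. By \eqref{eq:expansion}, it follows that $v(\iota(Q)-Q)\geq b$ for some real $b>\nu/p$. Let $Z=\iota(X)X^{-1}$. Then
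$$Z-\phi^{-1}(Z)=\phi^{-1}(\iota(X))\,(\iota(Q)-Q)\,X^{-1}$$
has valuation at least $b$.

We construct elements $Z_1=Z,Z_2,\ldots$ such that $v(Z_i-\phi^{-1}(Z_i))\geq b$ and such that the first $i-1$ coordinates of $Z_i$ vanish. Let $z_i$ be the $i$-th coordinate of $Z_i$. Then $v(z_i-z_i^{1/p})\geq b-w_i$. There exists $a_i\in\F_p$ such that $z_i-a_i$ and its $p$-th root both have valuation at least $b-w_i$. Indeed, we can take $a_i=0$ if $b\leq w_i$, and otherwise we use $z_i-z_i^{1/p}=\prod_{a\in\F_p}(z_i^{1/p}-a)$. We put $Z_{i+1}=Z_i-[a_i]m_i-[z_i-a_i]m_i$.

Then $\lambda=\sum[a_i]m_i\in\Lambda$ satisfies $v(Z-\lambda)\geq b$. It lies in $1+J$ because $v(Z-1)>0$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $X$ is a small solution, then $w(\rho_X(h)-1)>\nu/p$ for all $0<\nu\leq pc$ and all $h\in H^\nu$.
\end{prop}
\begin{proof}
We may assume that $\Lambda$ is finite. The coordinates of $X$ then lie in the completed perfection $\widetilde M$ of a finite Galois extension $M=\ell(\!(z)\!)$ of $\E_{\tau,K}$. We may assume that $h$ acts nontrivially on $M$. Let $B$ be the completed perfection of the Tate algebra $\Et\langle T\rangle$, with the Gauss valuation. Since $v(h(z)/z-1)>0$, there is an isometric morphism of $\ell$-algebras
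$$\iota:\widetilde M\to B,\qquad\iota(z)=z+T(h(z)-z).$$
It specializes to the inclusion at $T=0$ and to $h$ at $T=1$.

Let $I$ be the inertia group of $M/\E_{\tau,K}$, let $n$ be its order, and let $i(g)=nv(g(z)-z)$ for $g\in I$. Write $\pit=f(z)$ with $f\in\ell[\![Z]\!]$. By Weierstrass preparation, $f(Z)-\pit$ is the product of $\prod_{g\in I}(Z-g(z))$ by a unit of $\O_M[\![Z]\!]$. If $\Phi$ is the Herbrand function of $M/\E_{\tau,K}$, from the lower to the upper numbering, then by \cite[IV, \S3, Lemme 3]{Ser68}
$$v(\iota(\pit)-\pit)\geq\frac1n\sum_{g\in I}\min(i(g),i(h))=1+\Phi(i(h)-1)\geq1+\nu.$$
Let $\lambda$ be given by lemma \ref{lem:rigid}. Specializing at $T=0$ and at $T=1$ does not decrease valuations. Hence $w(1-\lambda)>\nu/p$ and $w(\rho_X(h)^{-1}-\lambda)>\nu/p$, and the result follows.
\end{proof}

\begin{prop}\label{prop:sufficient}
Assume that $\Lambda^{>c}=0$. Let $\rho:H\to1+J$ be a continuous homomorphism such that $w(\rho(h)-1)>\nu/p$ for all $0<\nu\leq pc$ and all $h\in H^\nu$. Then $\rho=\rho_X$ for some small solution $X$.
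\end{prop}
\begin{proof}
We argue by induction on the number of weights of $J$, the case $J=0$ being trivial. Let $b\leq c$ be the largest weight and let $I=\Lambda^{\geq b}$. By induction and lemma \ref{lem:solve}, there is a small solution $X_0$ such that $\rho_{X_0}\equiv\rho$ modulo $I$. Then $\psi=\rho_{X_0}-\rho$ is a homomorphism $H\to I$. Both $\rho$ and $\rho_{X_0}$ are trivial on $H^{pb}$, the latter by proposition \ref{prop:necessary}. Hence each coordinate $\psi_i:H\to\F_p$ of $\psi$ is unramified or has ramification break $<pb$. By Artin-Schreier theory, $\psi_i(h)=h(y_i)-y_i$ for some $y_i\in\E_\tau$ with $v(y_i)>-b$. The element $X=X_0+\sum[y_i]m_i$ of $1+\A_\tau\otimes J$ satisfies $v(X-1)>0$ and $\rho(h)h(X)=X$.
\end{proof}

\subsection{From $K_\infty$ to $K$}

\begin{lemm}\label{lem:twotowers}
Assume that $\mu_p\subset K$ and that $0<\nu\leq pc-1$. Let $H_1$ be the analogue of $H$ for the uniformizer $\pi(1+\pi)$. If an open normal subgroup $\mathcal N$ of $G$ contains $H^\nu$ and $H_1^\nu$, then it contains $G^\nu$.
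\end{lemm}
\begin{proof}
Let $\mathcal N^\nu=\mathcal N\cap G^\nu$. If $\mathcal N^\nu H=G$, then $G^\nu=\mathcal N^\nu H^\nu\subset\mathcal N$ and we are done. Assume that $\mathcal N^\nu H\neq G$. Since $G$ acts on $G/H$ through a pro-$p$-group, there is a nonzero character $\psi:G\to\F_p$ which is trivial on $\mathcal N^\nu H$. For some $j\in\F_p$, the character $\psi-j\kappa$ is the Kummer character of a unit. It is trivial on $H$ and on $G^{pc}$, hence zero by \eqref{eq:ram}. Thus $\kappa$ vanishes modulo $p$ on $\mathcal N^\nu$, and in particular on $H_1^\nu$.

On $H_1$, however, $-\kappa$ is modulo $p$ the Kummer character of $1+\pi$. This character is trivial on $G^{pc}$ and nontrivial on $G^\nu=H_1^\nu G^{pc}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:criterion}]
Conditions (b) and (c) are equivalent by theorem \ref{thm:descent}.

Assume (b). To prove (a), we may replace $\Lambda$ by $\Lambda/\Lambda^{>c}$. Let first $\nu<pc$. After a standard tame extension we have $\nu\leq pc-1$. Let $\mathcal N$ be the open normal subgroup of the $g$ such that $w(\rho(g)-1)>\nu/p$. By theorem \ref{thm:descent} and proposition \ref{prop:necessary}, applied to $\pi$ and to $\pi(1+\pi)$, it contains $H^\nu$ and $H_1^\nu$. By lemma \ref{lem:twotowers}, it contains $G^\nu$.

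It remains to treat $\nu=pc$. Since $\Lambda$ is finite and $G$ is compact, (b) still holds for the weight $(1-t)w$ if $t>0$ is small, and we still have $(1-t)\beta>e/p$. For $g\in G^{pc}$, the previous case gives $(1-t)w(\rho(g)-1)>\nu/p$ for all $\nu<pc$. Hence $w(\rho(g)-1)>c$, and (a) holds.

Assume now (a). Let $\bar\rho$ be the reduction of $\rho$ modulo $\Lambda^{>c}$. By proposition \ref{prop:sufficient}, $\bar\rho|_H=\rho_{\bar X}$ for a small solution $\bar X$. Let $X\in R(\Lambda)$ be a lift of $\bar X$ given by lemma \ref{lem:solve}. For $g\in G$ we have $v(g(\pit)/\pit-1)\geq pc$. Lemma \ref{lem:rigid}, with $B=\widetilde M=\Et$ and $\iota=g$, gives $\rho_1(g)\in1+J$ such that
\begin{equation}\label{eq:rho1}
v(\rho_1(g)g(X)-X)>c.
\end{equation}
This inequality determines the class $\bar\rho_1(g)$ of $\rho_1(g)$ modulo $\Lambda^{>c}$, and depends only on this class. It follows that $\bar\rho_1$ is a continuous homomorphism, that $\bar X$ is an approximate period of $\bar\rho_1$, and that $\bar\rho_1=\bar\rho$ on $H$. Since (b) implies (a), $\bar\rho_1$ is trivial on $G^{pc}$. So is $\bar\rho$, by assumption. Hence $\bar\rho_1=\bar\rho$ by \eqref{eq:ram}, and \eqref{eq:rho1} shows that $X$ is an approximate period of $\rho$.
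\end{proof}

\section{Overconvergent families of $(\phi,\tau)$-modules}

\subsection{Families of representations}\label{sub:families}
Let $S$ be as in the introduction and let $V\neq0$ be a family of representations, given by $\rho:G\to\End_S(V)$. A \emph{valuation on $V$} is a valuation such that $\val(ax)\geq\val(a)+\val(x)$ for $a\in S$, and which differs by a bounded amount from the one obtained by writing $V$ as a direct summand of some $S^n$. It defines the operator valuation $\val(f)=\inf_{x\neq0}(\val(f(x))-\val(x))$, for which $\rho$ is continuous.

As $\rho(G)$ is compact, $x\mapsto\inf_g\val(gx)$ is an invariant valuation on $V$. For an invariant valuation, the closed subring $\Lambda_V$ of $\End_S(V)^{\geq0}$ generated by $\rho(G)$ is compact. Indeed, modulo $\End_S(V)^{\geq b}$ the image of $G$ is finite and $p$ is nilpotent.

\begin{lemm}\label{lem:alpha}
The limit $\alpha(V)$ exists in $(0,+\infty]$ and does not depend on the valuation. We have $\sigma(V)\leq1/(p\,\alpha(V))$.
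\end{lemm}
\begin{proof}
Let $a_n=\inf\val((g_1-1)\cdots(g_n-1))$, where the $g_i$ run through $G^{0+}$. This sequence is superadditive, so that $a_n/n$ tends to its supremum. A change of valuation changes $a_n$ by a bounded amount. Take an invariant valuation. The image of $G^{0+}$ in the finite $\F_p$-algebra $\Lambda_V/\Lambda_V^{>0}$ is a $p$-group, and its augmentation ideal is nilpotent. Hence $a_n>0$ for some $n$, and $\alpha(V)>0$.

Let $0<\alpha<\alpha(V)$. The sequence $a_n-n\alpha$ is bounded below and $G^{0+}$ is normal. Therefore
$$\val'(x)=\inf_{n\geq0}\ \inf_{g_i\in G^{0+}}\big(\val((g_1-1)\cdots(g_n-1)x)-n\alpha\big)$$
is an invariant valuation on $V$. It satisfies $\val'(g-1)\geq\alpha$ for $g\in G^{0+}$, so that $\sigma(V,\val')\leq1/(p\alpha)$.
\end{proof}

Fix $s>0$ and let $M$ be one of $S$, $V$ and $\End_S(V)$. Every compact $\Z_p$-submodule $N$ of $M$ is a weighted module for
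$$w=pcs\cdot\val,\qquad\beta=pcs.$$
The condition $\beta>e/p$ means that $s>(p-1)/p^2$. We define
$$M\boxtimes\At^{\dagger,s}=\bigcup_NR(N),\qquad M\boxtimes A=\bigcup_NA\hot N\quad\text{for }A=\At,\ \A_\tau,\ \A_{\tau,K},$$
and $M\boxtimes\A_{\tau,K}^{\dagger,s}=(M\boxtimes\A_{\tau,K})\cap(M\boxtimes\At^{\dagger,s})$. By \eqref{eq:expansion}, the latter is the set of Laurent series in $u$, with coefficients in some $W(k)\hot N$, which converge on $0<v_p(u)\leq1/(pcs)$.

The product of two compact submodules is contained in a compact submodule. Hence these are rings if $M$ is $S$ or $\End_S(V)$. By additivity, $V\boxtimes-=(S\boxtimes-)\otimes_SV$. For $S=\Q_p$ we recover the usual rings $\Bt^{\dagger,s}$ and $\B_{\tau,K}^{\dagger,s}$. For a $\Q_p$-Banach algebra $S$, the series which define the elements of our rings converge in $S\hot\Bt^{\dagger,s}$ and $S\hot\B_{\tau,K}^{\dagger,s}$.

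\begin{defi}
We put $D_{\tau,K}^{\dagger,s}(V)=\big((V\boxtimes\A_\tau)\cap(V\boxtimes\At^{\dagger,s})\big)^H$, for the diagonal action of $H$. We say that $V$ is \emph{overconvergent at $s$} if (1) and (2) of theorem \ref{thmA} hold.
\end{defi}

\begin{lemm}\label{lem:tame}
Let $K'/K$ be a standard tame extension. Then
$$D_{\tau,K'}^{\dagger,s}(V)=(S\boxtimes\A_{\tau,K'}^{\dagger,s})\otimes_{S\boxtimes\A_{\tau,K}^{\dagger,s}}D_{\tau,K}^{\dagger,s}(V),$$
and $V$ is overconvergent at $s$ if and only if its restriction to $\G_{K'}$ is.
\end{lemm}
\begin{proof}
By the description in terms of Laurent series, the extension $S\boxtimes\A_{\tau,K}^{\dagger,s}\to S\boxtimes\A_{\tau,K'}^{\dagger,s}$ is a base change of $W(k)[u^{\pm1}]\to W(k')[u^{\pm1/n}]$. It is therefore finite étale and Galois, with group $H/H'$. The lemma follows by Galois descent.
\end{proof}

\subsection{The radius of overconvergence}

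\begin{defi}\label{def:integral}
Let $\val$ be an invariant valuation on $V$. We say that $(V,\val)$ is \emph{integrally overconvergent at $s$} if there exist a standard tame extension $K'$ and a compact subring $\Lambda$ of $\End_S(V)^{\geq0}$ such that $\rho(\G_{K'})\subset1+\Lambda^{>0}$ and such that $\rho|_{\G_{K'}}$ has a period $X$, for the weight attached to $s$.
\end{defi}

If $V$ has an orthonormal basis, then the columns of $X$ form a basis of $D_{\tau,K'}^{\dagger,s}(V)$, as we shall see in \eqref{eq:basis}. In that basis $\Mat(g)=X^{-1}\rho(g)g(X)$, and $c$ is the valuation of $[\epsilon^{1/p}]-1$. This explains the description given in the introduction.

\begin{proof}[Proof of theorem \ref{thmB}]
The function $\nu\mapsto\min_{g\in G^\nu}\val(g-1)$ is a nondecreasing and left continuous step function, with finitely many values below any bound. Hence the supremum defining $\sigma(V,\val)$ is attained, and $s>\sigma(V,\val)$ is equivalent to condition (a) of theorem \ref{thm:criterion} for $w=pcs\cdot\val$. This condition is the same for $K$ and for a standard tame extension $K'$. By theorem \ref{thm:criterion}, it holds if $(V,\val)$ is integrally overconvergent at $s$.

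Conversely, assume that it holds. The kernel of $G\to(\Lambda_V/\Lambda_V^{>0})^\times$ is open and contains every $G^\nu$ with $\nu>0$. It therefore contains $G^{0+}$, and hence $\G_{K'}$ for some standard tame extension $K'$. We conclude by applying theorem \ref{thm:criterion} to $K'$ and $\Lambda_V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
The first assertions are lemma \ref{lem:alpha}. Choose an invariant valuation such that $s>\sigma(V,\val)$, and let $K'$ and $X$ be given by theorem \ref{thmB}. Multiplication by $X$ is an automorphism of $V\boxtimes\A_\tau$ and of $V\boxtimes\At^{\dagger,s}$. Since $\rho(h)h(X)=X$ for $h\in H'$, it carries the action of $H'$ on the rings of periods alone to the diagonal action. Therefore
\begin{equation}\label{eq:basis}
D_{\tau,K'}^{\dagger,s}(V)=X\cdot\big((S\boxtimes\A_{\tau,K'}^{\dagger,s})\otimes_SV\big).
\end{equation}
This proves (1) and (2) for $K'$, and lemma \ref{lem:tame} gives them for $K$.

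If $S\to S'$ is bounded, then the image of $X$ is again invertible over both rings of periods and has the same equivariance. Hence \eqref{eq:basis} holds for $S'\otimes_SV$, with the image of $X$. This proves (3) for $K'$, and then for $K$ by lemma \ref{lem:tame} and faithful flatness.

It remains to describe the structure of $(\phi,\tau)$-module. Formula \eqref{eq:basis} also holds at radius $ps$, and $X^{-1}\phi(X)$ is a unit of $\End_S(V)\boxtimes\A_{\tau,K'}^{\dagger,ps}$. By descent, $\phi$ induces an isomorphism $\phi^*D_{\tau,K}^{\dagger,s}(V)\simeq D_{\tau,K}^{\dagger,ps}(V)$. Taking $\G_L$-invariants in (2), we get
$$(S\boxtimes\At^{\dagger,s})^{\G_L}\otimes_{S\boxtimes\A_{\tau,K}^{\dagger,s}}D_{\tau,K}^{\dagger,s}(V)=(V\boxtimes\At^{\dagger,s})^{\G_L}.$$
This module carries an action of $\Gal(L/K)$ which commutes with $\phi$, and $\Gal(L/K_\infty)$ fixes $D_{\tau,K}^{\dagger,s}(V)$.
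\end{proof}

\begin{proof}[Proof of theorem \ref{thmC}]
Assume first that $S$ is local with finite residue field. The pro-$p$-group $G^{0+}$ acts unipotently on $V/\mathfrak m_SV$. Hence a product of $d$ operators $g_i-1$, with $g_i\in G^{0+}$, maps $V$ into $\mathfrak m_SV$, and $\alpha(V)\geq1/d$. For $S=\Q_p$ we apply this to a stable lattice. In both cases $\sigma(V)\leq d/p$ by lemma \ref{lem:alpha}, and $d/p>(p-1)/p^2$.
\end{proof}

\section{Explicit computations}

In this section $K$ is a finite extension of $\Q_p$. Let $F/\Q_p$ be finite and let $\xi:G\to\O_F^\times$ be a continuous character. We view $F(\xi)$ as a $\Q_p$-representation.

The ring $F\otimes_{\Q_p}\B_{\tau,K}^{\dagger,s}$ is a finite product of rings of bounded functions on the annulus $0<v_p(u)\leq1/(pcs)$ over discretely valued fields. Each factor is a principal ideal domain, whose nonzero elements have finitely many zeros. Hence, if $F(\xi)$ is overconvergent at $s$, then $D_{\tau,K}^{\dagger,s}(F(\xi))$ is free over this ring, on a generator $X$ which is a unit of $F\otimes_{\Q_p}\Bt^{\dagger,s}$.

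\subsection{Wildly ramified characters}

\begin{lemm}\label{lem:rankone}
Assume that $F/\Q_p$ is totally ramified, that $\xi$ has values in $1+\mathfrak m_F$, and that $F(\xi)$ is overconvergent at $s$. Then for all $0<\nu\leq pc$ and all $h\in H^\nu$,
$$\max\Big(s,\frac{p-1}{p^2}\Big)\geq\frac{\nu}{p^2c\cdot v_p(\xi(h)-1)}.$$
\end{lemm}
\begin{proof}
Let $\varpi$ be a uniformizer of $F$. After multiplying $X$ by a power of $\varpi$, we have $X=\sum_{i\geq0}[x_i]\varpi^i$ with $x_0\neq0$. Since $\xi\equiv1$ modulo $\varpi$, we have $x_0\in\E_{\tau,K}^\times$. We divide $X$ by a lift of $x_0$ to $u^\Z\cdot W(k)[\![u]\!]^\times$, and so we may assume that $x_0=1$.

At radius $s$, the valuation $v$ on $R(\O_F)$ is multiplicative, because its graded ring is a polynomial ring in $\varpi$ over the graded ring of $\Et$. Both $X$ and $X^{-1}$ have first coordinate $1$, hence valuation at most $0$. It follows that $v(X)=0$. Consequently $v(X-1)>0$ at every radius $s'>s$. If moreover $s'>(p-1)/p^2$, then $X$ is a small solution with $\rho_X=\xi|_H$, and proposition \ref{prop:necessary} gives $pcs'\cdot v_p(\xi(h)-1)>\nu/p$.
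\end{proof}

\begin{prop}\label{prop:wild}
Let $\alpha=a/d$ with $a,d\geq1$, and let $F=\Q_p(\varpi)$ with $\varpi^d=p$. Assume that $\mu_p\subset K$ and $pc>3$. There exists a character $\xi:G\to1+\varpi^a\O_F$, with $\alpha(F(\xi))=\alpha$, such that if $F(\xi)$ is overconvergent at $s$, then
$$\max\Big(s,\frac{p-1}{p^2}\Big)\geq\Big(1-\frac3{pc}\Big)\frac1{p\alpha}.$$
\end{prop}
\begin{proof}
Let $j\in\{2,3\}$ be prime to $p$. The Kummer characters of $1+\pi$ and $1+\pi^j$ span a plane in $\Hom(G,\F_p)$, whose nonzero elements have break $pc-1$ or $pc-j$. By local class field theory, the maximal abelian pro-$p$ quotient of $G$ is the product of a free $\Z_p$-module by a finite cyclic group. The characters which lift to $\Z_p$ thus form a subspace of codimension at most $1$. Hence some nonzero element of the plane lifts to $\psi:G\to\Z_p$. By \eqref{eq:ram}, there exists $h\in H^{pc-3}$ such that $\psi(h)\in\Z_p^\times$.

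Let $\xi=(1+\varpi^a)^\psi$. Then $v_p(\xi(g)-1)\geq\alpha$ for all $g$, with equality for $g=h$. Therefore $\alpha(F(\xi))=\alpha$, and we conclude by lemma \ref{lem:rankone}.
\end{proof}

\subsection{Crystalline characters}
Let $\mathfrak S=W(k)[\![u]\!]$. We use the following result of Kisin \cite[(2.1.5) and (2.2.2)]{Kis06}. Let $\mathfrak M$ be a free $\mathfrak S$-module of finite rank, with a Frobenius whose linearization has cokernel killed by $E(u)$. Then $\Hom_{\mathfrak S,\phi}(\mathfrak M,\A_\tau\cap\At^+)[1/p]$ has dimension equal to the rank of $\mathfrak M$, and the action of $H$ on it extends to a crystalline action of $G$, functorially in $\mathfrak M$.

\begin{prop}\label{prop:crys}
There exists a character $\xi_0:G\to\O_K^\times$ such that, for every $j\geq1$, the representation $K(\xi_0^j)$ is not overconvergent at any $s\leq(p-1)/p^2$.
\end{prop}
\begin{proof}
The ring $\O_K\otimes_{\Z_p}\mathfrak S$ is a product of copies of $\O_K[\![u]\!]$, indexed by the embeddings of $W(k)$ in $\O_K$ and permuted transitively by $\phi$. Let $P_0=(u-\pi,1,\ldots,1)$, where the first factor corresponds to the inclusion. We apply Kisin's result to $\mathfrak M=\O_K\otimes_{\Z_p}\mathfrak S$ with $\phi(1)=P_0$, and we identify $\O_K$ with its $\Z_p$-dual as an $\O_K$-module. This gives a character $\xi_0$ of $G$ and a nonzero $X_0\in\O_K\otimes_{\Z_p}(\A_\tau\cap\At^+)$ such that $\phi(X_0)=P_0X_0$ and $\xi_0(h)h(X_0)=X_0$ for $h\in H$. All the components of $X_0$ are nonzero, and $X_0^j\in D_{\tau,K}^{\dagger,s}(K(\xi_0^j))$ for every $s$.

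Assume that $K(\xi_0^j)$ is overconvergent at some $s\leq(p-1)/p^2$, with generator $X$. Write $X_0^j=yX$ with $y\in K\otimes_{\Q_p}\B_{\tau,K}^{\dagger,s}$. The element $P=\phi(X)/X$ is a unit of $K\otimes_{\Q_p}\B_{\tau,K}^{\dagger,ps}$, and the corresponding annulus contains the region $0<v(u)\leq1$. On this region we have
$$\phi(y)=y\,P_0^j/P,$$
and each component of $\phi(y)$ is a component of $y$ evaluated at $u^p$.

If a component of $y$ vanishes at a point $x$ of this region, then some component vanishes at $x^{1/p}$, since $P_0$ is invertible there. By iterating we get infinitely many zeros, which is impossible. Hence $y$ has no zero on this region. The first component of $\phi(y)$ therefore vanishes at $\pi$ and not at $\zeta\pi$, where $\zeta$ is a primitive $p$-th root of unity. This is absurd, since it is a series in $u^p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmD}]
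The upper bounds are theorems \ref{thmA} and \ref{thmC}.

Write $\alpha=a/d$. Let $K'/K$ be a standard tame extension whose constant $c'$ is large, and let $\xi$ be the character of $\G_{K'}$ given by proposition \ref{prop:wild}. Choose $j\geq1$ such that $v_p(\xi_0(g)^j-1)\geq\alpha$ for all $g\in G$, and let
$$V=\Ind_{\G_{K'}}^{\G_K}F(\xi)\ \oplus\ K(\xi_0^j).$$
The restriction of $V$ to $\G_{K'}$ is the sum of the conjugates of $F(\xi)$ and of $K(\xi_0^j)$, so that $\alpha(V)=\alpha$. Overconvergence at $s$ passes to direct summands, and to $K'$ by lemma \ref{lem:tame}. If $V$ is overconvergent at $s$, then proposition \ref{prop:crys} gives $s>(p-1)/p^2$, and proposition \ref{prop:wild} then gives $s\geq(1-3/(pc'))/(p\alpha)$. Letting $c'$ tend to infinity proves (1).

For (2), take $a=1$. Then $F(\xi)$ is a $\Q_p$-representation of $\G_{K'}$ of dimension $d$. Since $d/p>(p-1)/p^2$, proposition \ref{prop:wild} gives $s(F(\xi))\geq(1-3/(pc'))\,d/p$ for $c'$ large enough.
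\end{proof}

\begin{rema}\label{rem:individual}
For a given $V$, the number $s(V)$ can be smaller than the bound of theorem \ref{thmA}, because it depends only on the restriction of $V$ to $H$. For example, assume that $\mu_p\subset K$ and let $V=\Q_p(\zeta)(\zeta^\kappa)$, with $\zeta$ a primitive $p$-th root of unity. This character is trivial on $H$, so that $s(V)=0$, whereas $\sigma(V)=(p-1)/p$. The radius in theorem \ref{thmB} takes into account the action of $\tau$ as well as that of $\phi$.
\end{rema}

\end{document}
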